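\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}

\title{Accessible paths in the $p$-spin models of fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in the binary hypercube is called accessible if fitness increases at each of its steps. We study such paths, with reversions allowed, when fitness is a sum of random interactions between all pairs, or all $p$-tuples, of the $n$ loci. These are the Sherrington--Kirkpatrick (SK) and $p$-spin models. We prove that, with probability tending to one, all but an exponentially small fraction of the nodes have an accessible path of length $O(n)$ to every local maximum. More precisely, $y$ is accessible from $x$, simultaneously for all pairs, as soon as $y$ is fitter than $x$ by $\eps n$, the fitness of $x$ is at most $(\tau_p-\eps)n$ and that of $y$ is at least $-(\tau_p-\eps)n$. Here $\tau_p$ is the explicit level up to which the first moment method excludes local maxima; for SK it is approximately $0.2857$. For every finite mixture of $p$-spin models that is not purely additive, we prove that the global maximum is accessible from the global minimum and from all but an exponentially small fraction of the nodes. The main idea is a detour through nearly neutral mutations, later reverted, which turns a path that increases on average into one that increases at every step.
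\end{abstract}

\setcounter{section}{-1}
\section{Notation}
We write $\Q_n=\{-1,1\}^n$ for the \emph{undirected} hypercube and $d$ for Hamming distance. Elements of $\Q_n$ are \emph{nodes}, and elements of $[n]=\{1,\ldots,n\}$ are \emph{loci}. For a node $x$, a set $D\subseteq[n]$ and a function $f$ on $\Q_n$:
\begin{itemize}
\item[(i)] $x_D=\prod_{i\in D}x_i$;
\item[(ii)] $x^D$ is obtained from $x$ by flipping the loci in $D$, and $x^j=x^{\{j\}}$;
\item[(iii)] $\Q(x,D)$ is the set of nodes which agree with $x$ outside $D$;
\item[(iv)] $g_j(x)=f(x^j)-f(x)$ is the \emph{gain} of locus $j$, and $g_D(x)=(g_j(x))_{j\in D}$, $g(x)=g_{[n]}(x)$.
\end{itemize}
The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $\one$ is the all-ones vector. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The letters $c,C$ denote positive constants which may change from line to line. All constants may depend on the model, and $n$ is always assumed large compared with them.

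\section{Introduction}
A fitness landscape assigns a real number $f(x)$ to each genotype $x\in\Q_n$. When selection is strong and mutations are rare, a population moves by flipping one locus at a time, and only if the flip raises its fitness. This leads to the following notion.

\begin{definition}
A path $v_0\to v_1\to\cdots\to v_k$ in $\Q_n$ is \emph{accessible} if $f(v_0)<f(v_1)<\cdots<f(v_k)$. We then say that $v_k$ is \emph{accessible from $v_0$ in $k$ steps}. The path is \emph{direct} if no locus is flipped twice. A local maximum of $f$ is a \emph{peak}, and its \emph{basin} is the set of nodes from which it is accessible.
\end{definition}

Interactions between loci create many peaks. Whether they thereby put the fittest genotypes out of reach is a question that goes back to Wright and Fisher, and it was posed in terms of accessible paths by Franke et al.\ \cite{FKVK}. We shall answer it for the following models, in which all loci interact.

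\begin{model}[Pure $p$-spin]\label{mo:pure}
Fix $p\ge2$, let the $J_S$, $S\subseteq[n]$, be independent standard normal variables, and set
\[
f(x)=n^{-(p-1)/2}\sum_{|S|=p}J_Sx_S .
\]
The case $p=2$ is the Sherrington--Kirkpatrick (SK) model.
\end{model}

\begin{model}[Mixed $p$-spin]\label{mo:mixed}
Fix $P\ge2$ and $a_1,\ldots,a_P\ge0$ with $a_P>0$, and set
\[
f=\sum_{p=1}^Pf_p,\qquad f_p(x)=a_p\,n^{-(p-1)/2}\sum_{|S|=p}J_Sx_S .
\]
\end{model}

In both models a typical gain has order $1$, the fitness of a typical node has order $\sqrt n$, and the maximal fitness has order $n$. They are the standard mean-field spin glasses \cite{MPV}, with energy $-f$, and also the standard isotropic Gaussian fitness landscapes \cite{SH}. In physical terms, $y$ is accessible from $x$ exactly when the zero-temperature single-spin dynamics started at $x$ can reach $y$.

Most rigorous results on accessibility concern landscapes with independent fitnesses. Hegarty and Martinsson \cite{HM} found the threshold for direct paths in the house of cards (HoC) model, where fitnesses are i.i.d., and showed that direct paths exist w.h.p.\ in the rough Mount Fuji model, which adds a deterministic drift. They also pointed out the interpretation in terms of spin glasses. The limit law of the number of direct paths in HoC was found in \cite{BBS1}. The threshold with reversions was conjectured in \cite{BBS2}, proved in \cite{Ma,Li} and studied for larger alphabets in \cite{SK}. In particular, the global maximum of the binary HoC model is accessible from a random node with limiting probability about $0.28$.

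Less is known when fitnesses are dependent, and dependence need not help. In the usual NK models with fixed $K$, local obstructions destroy all long accessible paths \cite{HSFK}. For $K$ a small multiple of $n$, Chen and Tang \cite{CT} construct paths that stay above a given fitness level, but need not be monotone. Submodular landscapes have large basins for deterministic reasons \cite{KO}. Meanwhile, experiments have found rugged landscapes in which the high peaks essentially share one very large basin \cite{Pa}; see \cite{SBKD} for a recent survey. For Models \ref{mo:pure} and \ref{mo:mixed}, the number and heights of the peaks have been studied in \cite{BM,ADLO,DGZ,MW}. We know of no earlier result showing that the global maximum is accessible from a positive fraction of the nodes, even for SK.

To state our results, let $\Phi$ be the standard normal distribution function. For $\vartheta\in(0,1)$ and $\mu>0$ put
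\begin{equation}\label{eq:Sigma}
\Sigma_\vartheta(\mu)=\frac{\vartheta\mu^2}{2}+\inf_{\lambda\in\R}\Bigl(\frac{\lambda^2}{2}+\ln\bigl(2\Phi(\lambda)\bigr)-\lambda\mu\Bigr).
\end{equation}
The infimum is minus the Cram\'er rate function of the half-normal distribution. Hence $\Sigma_\vartheta$ is continuous, tends to $-\infty$ as $\mu\to0$ and is positive at $\sqrt{2/\pi}$. Let $\mu(\vartheta)$ be its smallest zero, and set
\[
\tau_p=\frac{\mu(1-1/p)}{p\sqrt{(p-1)!}} .
\]
Numerically, $\tau_2\approx0.2857$. Our first main result says that, up to this level, a fitness difference of order $n$ suffices for accessibility.

\begin{theorem}\label{thm:pure}
In Model \ref{mo:pure}, for every $\eps>0$ there is a constant $C$ such that the following holds w.h.p. For all nodes $x,y$ with
\[
f(x)\le(\tau_p-\eps)n,\qquad f(y)\ge-(\tau_p-\eps)n,\qquad f(y)-f(x)\ge\eps n,
\]
$y$ is accessible from $x$ in at most $Cn$ steps.
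\end{theorem}

Since the theorem holds for all pairs at once, it applies to nodes chosen by looking at the landscape, such as the peaks.

\begin{corollary}\label{cor:peaks}
In Model \ref{mo:pure}, for every $\eps>0$, w.h.p.\ every peak is accessible in $O(n)$ steps from every node of fitness at most $(\tau_p-\eps)n$. In particular, w.h.p.\ every peak is accessible from every local minimum, and the intersection of all the basins contains all but a fraction $e^{-cn}$ of the nodes.
\end{corollary}

\begin{proof}
We may assume $\eps<\tau_p/2$. By Proposition \ref{prop:uphill} below and symmetry, w.h.p.\ all peaks have fitness at least $(\tau_p-\eps/2)n$ and all local minima have negative fitness. Apply Theorem \ref{thm:pure} with $\eps/2$. Each $f(x)$ is a centered normal variable of variance at most $n$, so by Markov's inequality the fraction of nodes with $f(x)>\tau_pn/2$ is w.h.p.\ exponentially small.
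\end{proof}

Our second main result covers all mixtures.

\begin{theorem}\label{thm:mixed}
In Model \ref{mo:mixed} there is a constant $\tau_0>0$ with the following property. For every $\eps>0$ there is a constant $C$ such that w.h.p., for all nodes $x,y$ with
\[
\max_pf_p(x)\le\tau_0n,\qquad \min_pf_p(y)\ge-\tau_0n,\qquad f(y)-f(x)\ge\eps n,
\]
$y$ is accessible from $x$ in at most $Cn$ steps.
\end{theorem}

\begin{corollary}\label{cor:ground}
In Model \ref{mo:mixed} there is a constant $c>0$ such that w.h.p.\ every node of fitness at least $\max f-cn$ is accessible in $O(n)$ steps from every global minimum, and from all but a fraction $e^{-cn}$ of the nodes.
\end{corollary}

\begin{remark}
No path leaves a peak, so Theorem \ref{thm:pure} cannot extend beyond the level of the lowest peak. The value of $\tau_p$ enters the proof only through Proposition \ref{prop:uphill}. The theorem therefore holds up to whatever level approximate peaks first appear at, that is, nodes with only $o(n)$ gains that are positive and bounded away from zero. For SK, $\tau_2$ is the level at which Bray and Moore \cite{BM} predicted peaks to appear. Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} confirm this for approximate peaks, subject to assumptions that they check numerically. We thus expect $\tau_p$ to be best possible, but we do not prove this. Note also that our paths are not direct, and that we make no claim about the probability that a population follows one.
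\end{remark}

The proofs are organized as follows. Section \ref{sec:est} collects basic estimates. In Section \ref{sec:near} we consider two nearby nodes $x$ and $x^I$, the latter being fitter. We flip some nearly neutral loci outside $I$, chosen so that every flip in $I$ becomes beneficial, then flip $I$, and then revert the first loci. Detours of this shape have been observed, on a small scale, in proteins \cite{Wu}. To choose the loci we adapt a potential function of Bansal and Spencer \cite{BS}. The main difficulty is to show that the supply of nearly neutral loci never runs out, with enough uniformity to allow endpoints that depend on $f$. In Section \ref{sec:far} we use a bounded number of detours to follow an increasing curve in $[-1,1]^n$, and then construct the curves. The only external tools are standard concentration inequalities and net arguments, for which see \cite{BLM}.

\section{Useful estimates for the $p$-spin models}\label{sec:est}
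Until Section \ref{sec:pure} we work in Model \ref{mo:mixed}, which includes Model \ref{mo:pure}. We regard $f$ and the $f_p$ as multilinear polynomials on $[-1,1]^n$, so that $g_j(x)=-2x_j\partial_jf(x)$. Note that $-f$ has the same law as $f$. Write $f(x)=\sum_Sc_SJ_Sx_S$. For distinct loci $i,j$,
\begin{equation}\label{eq:coef}
\sum_{S\ni i}c_S^2\le C,\qquad\sum_{S\ni i,j}c_S^2\le \frac Cn .
\end{equation}
For a fixed node $x$, the covariance matrix of $g(x)$ is
\begin{equation}\label{eq:cov}
4\Bigl(A_n\,\mathrm{Id}+\frac{A_n'}{n}\one\one^{T}\Bigr),\qquad A_n\to A=\sum_{p\ge1}\frac{a_p^2}{(p-1)!},\quad A_n'\to A'=\sum_{p\ge2}\frac{a_p^2}{(p-2)!}.
\end{equation}

Given $I=\{i_1<\cdots<i_m\}$, let $I_s=\{i_1,\ldots,i_s\}$. Define vectors $G(x)$ and $\xi_j(x)$, $j\notin I$, in $\R^m$ by
\[
G_s(x)=f(x^{I_s})-f(x^{I_{s-1}}),\qquad \xi_j(x)=G(x^j)-G(x).
\]
Thus $G(x)$ lists the gains along a direct path from $x$ to $x^I$, and $\xi_j(x)$ is the effect on this list of first flipping $j$. We have
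\begin{equation}\label{eq:xi}
\xi_{j,s}(x)=4\sum_{S\ni j,i_s}c_SJ_S\,(x^{I_{s-1}})_S,\qquad \langle\one,\xi_j(x)\rangle=g_j(x^I)-g_j(x).
\end{equation}
Let $\Xi(x,I)$ be the matrix with columns $\xi_j(x)$, $j\notin I$.

\begin{proposition}\label{prop:reg}
There is a constant $C_0\ge1$ such that w.h.p.\ the following hold for all $u\in[-1,1]^n$, all nodes $x$ and all nonempty $I\subseteq[n]$:
\begin{itemize}
\item[(i)] $|\varphi(u)|\le C_0n$, $\|\nabla\varphi(u)\|\le C_0\sqrt n$ and $\|\nabla^2\varphi(u)\|\le C_0$ for each $\varphi\in\{f,f_1,\ldots,f_P\}$;
\item[(ii)] $\|G(x)-g_I(x)\|\le C_0\sqrt{|I|}$;
\item[(iii)] $\|\Xi(x,I)\|\le C_0$;
\item[(iv)] $\max_s|\xi_{j,s}(x)|\le n^{-2/5}$ for all but at most $n^{9/10}$ loci $j\notin I$.
\end{itemize}
\end{proposition}

\begin{proof}
The symmetric $p$-linear form associated with $f_p$, evaluated at fixed unit vectors, is normal with variance at most $Cn^{1-p}$. A union bound over nets of size $e^{O(n)}$ shows that its norm is w.h.p.\ at most $Cn^{1-p/2}$. This gives (i).

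Let $\omega,\omega'$ be unit vectors. The difference $G_s(x)-g_{i_s}(x)$ involves only sets $S$ that contain $i_s$ and another element of $I$. Since $|S|\le P$, the Cauchy--Schwarz inequality and \eqref{eq:coef} show that $\langle\omega,G(x)-g_I(x)\rangle$ has variance at most $C|I|/n$. Likewise $\langle\omega,\Xi(x,I)\omega'\rangle$ has variance at most $C/n$. Union bounds over nets and over the $4^n$ pairs $(x,I)$ give (ii) and (iii).

If (iv) fails, there are $q=\lceil n^{9/10}\rceil$ loci $j$, with indices $s(j)$ and signs, such that $\sum_j\pm\xi_{j,s(j)}(x)\ge qn^{-2/5}$. Such a sum has variance at most $Cq/n$, so this has probability at most $\exp(-cn^{11/10})$. There are at most $4^n(2n^2)^q$ choices.
\end{proof}

Let
\[
\Delta(u)=\sum_pp\,f_p(u),\qquad \vartheta=\frac{A'}{A+A'},\qquad \Delta_*=\mu(\vartheta)\sqrt A .
\]
Then $\sum_jg_j(x)=-2\Delta(x)$. In Model \ref{mo:pure} we have $\Delta=pf$ and $\Delta_*=p\tau_p$. The next result is a robust form of the usual first moment computation for peaks \cite{BM,ADLO}.

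\begin{proposition}\label{prop:uphill}
For every $\nu>0$ there is $\alpha\in(0,1)$ such that w.h.p.\ every node $x$ with $\Delta(x)\le(\Delta_*-\nu)n$ has at least $\alpha n$ loci with $\alpha\le g_j(x)\le1/\alpha$.
\end{proposition}

\begin{proof}
Fix $x$, let $Z_j=-g_j(x)/(2\sqrt{A_n})$, and let $\bar Z$ be the average of the $Z_j$. The hypothesis implies $\bar Z\le\mu$ for a constant $\mu\in(0,\mu(\vartheta))$. For $0<\alpha'\le\mu$, consider the event
\[
\bar Z\le\mu,\qquad\sum_jZ_j^-\le\alpha'n,
\]
where $Z^-=\max(-Z,0)$. On this event $|\bar Z|\le\mu$. By \eqref{eq:cov}, the density of $(Z_j)$ with respect to the standard Gaussian measure is therefore at most $\exp(n\vartheta\mu^2/2+o(n))$ there. Hence, for $\lambda\le0$, $M>0$ and $Z$ standard normal, the expected number of nodes for which the event occurs is at most
\[
\exp\Bigl(n\Bigl[\frac{\vartheta\mu^2}2-\lambda\mu+M\alpha'+\ln\bigl(2\,\E e^{\lambda Z-MZ^-}\bigr)+o(1)\Bigr]\Bigr).
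\]
As $M\to\infty$, the inner expectation tends to $e^{\lambda^2/2}\Phi(\lambda)$. Since $\mu<\sqrt{2/\pi}$, the infimum in \eqref{eq:Sigma} may be restricted to $\lambda\le0$. As $\Sigma_\vartheta(\mu)<0$, we can choose $\lambda$, then $M$, then $\alpha'$, to make the bracket negative.

Thus w.h.p.\ the positive gains at each node in question sum to at least $cn$. Gains below $\alpha$ contribute at most $\alpha n$ to this sum, and gains above $1/\alpha$ contribute at most $\alpha\|g(x)\|^2\le4C_0^2\alpha n$. For small $\alpha$ the remaining gains sum to at least $cn/2$, and by Cauchy--Schwarz there are at least $\alpha n$ of them.
\end{proof}

\begin{proposition}\label{prop:face}
For every $\alpha>0$ there is $\alpha'>0$ such that the following holds w.h.p. If $|U|\ge\alpha n$ and $g_j(x)\ge\alpha$ for all $j\in U$, then there is $B\subseteq U$ with $|B|\ge\alpha'n$ such that every node of $\Q(x,B)$ is accessible from $x$ by a direct path.
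\end{proposition}

\begin{proof}
For nonempty $D$ let $W(D)=|D|^{-1}\sum_{i\in D}(g_i(x)+g_i(x^D))$. The coefficient of $J_S$ in $W(D)$ is at most $4Pc_S/|D|$ in absolute value, and it vanishes unless $|S\cap D|\ge2$. If $D_1,\ldots,D_N$ are disjoint, each $S$ meets at most $P$ of them. By \eqref{eq:coef}, $\sum_kW(D_k)$ then has variance at most $CN/n$, so the probability that $W(D_k)\ge\alpha$ for all $k$ is at most $e^{-c\alpha^2Nn}$. There are at most $2^n(N+1)^n$ choices of $x,D_1,\ldots,D_N$. So for a large constant $N$, w.h.p.\ this happens for none of them.

Split $U$ into $N$ nearly equal parts. One part $B$ has $W(D)<\alpha$ for all nonempty $D\subseteq B$. Each such $D$ contains a locus $i$ with $g_i(x^D)<0$, that is, $f(x^{D\setminus\{i\}})<f(x^D)$. The result follows by induction on $|D|$.
\end{proof}

\begin{lemma}\label{lem:round}
Fix $f$ satisfying Proposition \ref{prop:reg}(i), and let $X\in[-1,1]^n$ have independent coordinates. For $\varphi\in\{f,f_1,\ldots,f_P\}$, we have $\E\varphi(X)=\varphi(\E X)$ and $\operatorname{Var}\varphi(X)\le C_0^2n$.
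\end{lemma}

\begin{proof}
The first claim follows from multilinearity. By the Efron--Stein inequality and multilinearity, the variance is at most $\E\|\nabla\varphi(X)\|^2$.
\end{proof}

\section{Results for nearby nodes}\label{sec:near}
In this section we construct accessible paths of the form
\begin{equation}\label{eq:detour}
x=v_0\to\cdots\to v_k\to v_k^{I_1}\to\cdots\to v_k^{I}\to v_{k-1}^I\to\cdots\to v_0^I=x^I .
\end{equation}
A locus flipped in the first part must have a positive gain before $I$ is flipped and a negative gain afterward. Together, these loci must make all coordinates of $G(v_k)$ positive.

\subsection{Rich pairs}

\begin{definition}
Let $\eta,\rho\in(0,1)$, $|I|=m\ge2$ and $w=\eta\sqrt{m/n}$. The pair $(x,I)$ is \emph{rich} if, for every unit vector $\omega\in\R^m$ orthogonal to $\one$ and each choice of sign, at least $\rho n$ loci $j\notin I$ satisfy
\begin{equation}\label{eq:rich}
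w\le\pm\langle\one,\xi_j(x)\rangle\le2w,\qquad\langle\omega,\xi_j(x)\rangle\le-n^{-1/2}.
\end{equation}
It is \emph{poor} if it is not rich although $\|\Xi(x,I)\|\le C_0$.
\end{definition}

Both properties depend only on those $J_S$ for which $S$ meets $I$. They are unchanged when $f$ is replaced by $-f$.

\begin{proposition}\label{prop:poor}
For every $\eta\in(0,1)$ there are $\rho,c_1,r_1>0$ with the following property. Let $N\ge1$, let $x_1,\ldots,x_N$ be nodes, and let $D_1,\ldots,D_N$ be disjoint sets with sizes in $[2,r_1n]$ and total size at most $n/4$. Then the probability that all the pairs $(x_k,D_k)$ are poor is at most $e^{-c_1Nn}$.
\end{proposition}

\begin{proof}
Choose disjoint sets $V,W$ of $\lceil n/3\rceil$ loci outside $\bigcup_kD_k$. Condition on all $J_S$ except those with $S=\{i,j\}\cup T$, where $i\in\bigcup_kD_k$, $j\in V$, $T\subseteq W$ and $|T|=P-2$. Let $\Xi_k$ consist of the columns of $\Xi(x_k,D_k)$ indexed by $V$. By \eqref{eq:xi}, each remaining variable appears in exactly one entry of one $\Xi_k$. Hence $\Xi_k=M_k+\Gamma_k$, where $M_k$ is now deterministic and the entries of all the $\Gamma_k$ are i.i.d.\ centered normal variables with variance of order $1/n$.

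It suffices to bound by $e^{-c_1n}$ the probability that $\|\Xi_k\|\le C_0$ while, for some $\omega$ and sign, fewer than $\rho n$ columns of $\Xi_k$ satisfy \eqref{eq:rich}. We have $\|\Gamma_k\|\le C$ except with probability $e^{-n}$, so we may assume $\|M_k\|\le C_0+C$.

Fix $\omega$ and the sign, and let $m=|D_k|$. At least half of the columns of $M_k$ have inner products $O(n^{-1/2})$ with both $\omega$ and $\one/\sqrt m$. These two vectors are orthonormal. So each corresponding column of $\Xi_k$, independently and with probability at least $c\eta$, satisfies \eqref{eq:rich} with $-2n^{-1/2}$ in place of $-n^{-1/2}$. Take $\rho$ to be a small multiple of $\eta$. By Chernoff's bound, at least $2\rho n$ columns do so, except with probability $e^{-\rho n/2}$.

Now let $\omega$ range over a net of mesh $\sqrt\rho/C_0$. If $r_1$ is small, the net has at most $e^{\rho n/4}$ points. When $\|\Xi_k\|\le C_0$, moving $\omega$ by $\sqrt\rho/C_0$ changes $\langle\omega,\xi_j\rangle$ by more than $n^{-1/2}$ for at most $\rho n$ columns. The result follows.
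\end{proof}

From now on $\rho=\rho(\eta)$ is as in Proposition \ref{prop:poor}, and we speak of \emph{$\eta$-rich} pairs.

\begin{corollary}\label{cor:rich}
For every $\eta\in(0,1)$ there are $N$ and $r_2>0$ such that the following holds w.h.p. For every node $x$ and all disjoint sets $D_1,\ldots,D_N$ with sizes in $[2,r_2n]$, there is an index $k$ such that $(v,D_k)$ is $\eta$-rich whenever $d(v,x)\le r_2n$.
\end{corollary}

\begin{proof}
Take $N\ge2/c_1$. The number of choices for $x$, the sets $D_k$ and nodes $x_k$ within distance $r_2n$ of $x$ is at most $2^n\bigl(\sum_{i\le r_2n}\binom ni\bigr)^{2N}$. This is at most $e^n$ if $r_2$ is small. Apply Propositions \ref{prop:poor} and \ref{prop:reg}(iii).
\end{proof}

\subsection{Equalizing the gains}
For the rest of Section \ref{sec:near} we fix $\gamma\in(0,1)$ and $r>0$. Given $m=\delta n$, we set
\begin{equation}\label{eq:par}
\begin{gathered}
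K_1=C_0+1/\gamma,\qquad \eta=\eta(\gamma)=\frac{\gamma}{20K_1},\qquad w=\eta\sqrt\delta,\\
k=\lceil4K_1\sqrt\delta\,n\rceil,\qquad \ell=\lceil\delta^{3/4}n\rceil,\qquad t=\lceil\delta^{-1/16}\rceil .
\end{gathered}
\end{equation}
We always assume $\delta_1\le\delta\le\delta_0$, where $\delta_0$ is a sufficiently small constant and $\delta_1>0$ is an arbitrary constant. Unless otherwise stated, $c$ and $C$ do not depend on $\delta$, $\delta_0$ or $\delta_1$.

\begin{definition}
A pair $(x,I)$ with $|I|=m$ is \emph{$(\gamma,r)$-good} if
\begin{equation}\label{eq:good}
f(x^I)-f(x)\ge\gamma m,\qquad\|g_I(x)\|\le\sqrt m/\gamma,
\end{equation}
and $(v,I)$ is $\eta(\gamma)$-rich whenever $d(v,x)\le rn$.
\end{definition}

Given $(x,I)$, let $G^\circ$ be the projection of $G(x)$ orthogonal to $\one$. We aim to remove this component at a constant rate over $k$ steps. Let $\psi(u)=1/(1-u^2)$ for $|u|<1$ and $\psi(u)=\infty$ otherwise, and define
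\begin{equation}\label{eq:Psi}
\Psi(v)=\min_{b\in\R}\sum_{s=1}^m\psi\Bigl(\frac4\gamma\Bigl[G_s(v)-\Bigl(1-\frac{d(v,x)}k\Bigr)G_s^\circ-b\Bigr]\Bigr)^4 .
\end{equation}
This is the barrier potential of \cite{BS}, with a moving center. Note that $\Psi(x)=m$. Call a locus $j\notin I$ \emph{useful at $v$} if
\begin{itemize}
\item[(i)] $v_j=x_j$;
\item[(ii)] $-2w\le\langle\one,\xi_j(v)\rangle\le-w$;
\item[(iii)] $\Psi(v)\le33m$ implies $\Psi(v^j)\le33m$.
\end{itemize}

\begin{lemma}\label{lem:useful}
Assume the conclusions of Proposition \ref{prop:reg}. If $(x,I)$ is $(\gamma,r)$-good and $d(v,x)<k$, then at least $3\rho n/4$ loci are useful at $v$.
\end{lemma}

\begin{proof}
For small $\delta_0$ we have $k\le rn$, so $(v,I)$ is rich. We discard the loci with $v_j\ne x_j$ and the exceptional loci of Proposition \ref{prop:reg}(iv), at most $\rho n/8$ in all. If $\Psi(v)>33m$, the lemma now follows from richness.

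Otherwise, let $u_s$ be the arguments of $\psi$ in \eqref{eq:Psi} at the minimizing $b$, and let $\psi_s=\psi(u_s)$. If we flip $j$ and keep $b$, then $u_s$ changes by
\[
\zeta_s=\frac4\gamma\Bigl(\xi_{j,s}(v)+\frac{G_s^\circ}k\Bigr).
\]
By \eqref{eq:good} and Proposition \ref{prop:reg}(ii), $\|G^\circ\|/k\le1/(4\sqrt n)$. Thus $\zeta_s=O(n^{-2/5})$, whereas $1-u_s^2\ge(33n)^{-1/4}$. So $\psi$ varies by a factor $1+o(1)$ between $u_s$ and $u_s+\zeta_s$. This settles the case $\Psi(v)\le32m$.

Suppose finally that $32m<\Psi(v)\le33m$. Since $(\psi^4)'=8u\psi^5$ and $(\psi^4)''\le88\psi^6$,
\begin{equation}\label{eq:taylor}
\Psi(v^j)\le\Psi(v)+\langle q,\zeta\rangle+50\sum_s\psi_s^6\zeta_s^2,\qquad q_s=8u_s\psi_s^5 .
\end{equation}
The minimality of $b$ gives $\langle q,\one\rangle=0$. Let $H^2=\sum_s\psi_s^{10}$. The indices with $\psi_s\ge2$ contribute at least $16m$ to $\Psi(v)$. They therefore contribute at least $2^{10}m$ to $H^2$, and hence at least half of $H^2$. They have $u_s^2\ge1/2$, so $\|q\|\ge4H$. Apply richness with $\omega=q/\|q\|$ and the negative sign. The resulting $\rho n$ loci satisfy (ii) and
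\[
\langle q,\zeta\rangle\le\frac4\gamma\|q\|\Bigl(-\frac1{\sqrt n}+\frac1{4\sqrt n}\Bigr)\le-\frac{12H}{\gamma\sqrt n}.
\]
Each row of $\Xi(v,I)$ has norm at most $C_0$. By Markov's inequality and Cauchy--Schwarz, all but $\rho n/8$ loci $j$ therefore satisfy
\[
\sum_s\psi_s^6\zeta_s^2\le\frac Cn\sum_s\psi_s^6\le\frac Cn\,H\sqrt{33m}=\frac{CH\sqrt{33\delta}}{\sqrt n}.
\]
For small $\delta_0$, \eqref{eq:taylor} gives $\Psi(v^j)\le\Psi(v)$ for the remaining loci, of which there are at least $3\rho n/4$.
\end{proof}

\subsection{Scattered nodes}
A useful locus can be used in \eqref{eq:detour} if its gain lies in $(0,w)$. We cannot guarantee such loci at every node within distance $k$ of $x$, as there are too many nodes for a union bound. We will show instead that the nodes which lack them can be avoided.

Say that $v_1,\ldots,v_b$ are \emph{scattered about $u$} if each $v_a$ is within distance $4\ell$ of $u$, and differs from $u$ in at least $\ell$ loci at which $v_1,\ldots,v_{a-1}$ all agree with $u$. For such a sequence, a pair $(j,a)\in[n]\times[b]$ \emph{clashes} if some node of the sequence differs from $u$ at $j$, or if $|g_j(v_a)-g_j(v_{a'})|\le w$ for some $a'<a$.

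\begin{lemma}\label{lem:clash}
W.h.p., for all $m\in[\delta_1n,\delta_0n]$, every scattered sequence of length $t$ has at most $\rho tn/8$ clashing pairs.
\end{lemma}

\begin{proof}
Fix $u,v_1,\ldots,v_t$. Let $D_a$ be the set of loci at which $v_a$ is the first node of the sequence to differ from $u$. For small $\delta_0$, at most $4\ell t^2\le\rho tn/24$ pairs have $j\in\bigcup_aD_a$. Split the other loci into two sets $V,W$, each of size at least $n/3$.

Condition on all $J_S$ except those with $S=\{i,j\}\cup T$, where $i\in D_a$ for some $a$, $j\in V$, $T\subseteq W$ and $|T|=P-2$. Group these variables according to $(j,a)$, and reveal the groups in order of increasing $a$. For $a'<a$, the difference $g_j(v_a)-g_j(v_{a'})$ depends only on the groups $(j,1),\ldots,(j,a)$. The last of these contributes a normal variable of variance at least $c\ell/n$. So, given the past, $(j,a)$ clashes with probability at most $Ctw\sqrt{n/\ell}\le C\delta^{1/16}$.

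The probability that more than $\rho tn/24$ pairs with $j\in V$ clash is thus at most
\[
2^{tn}\bigl(C\delta^{1/16}\bigr)^{\rho tn/24}\le8^{-tn}
\]
for small $\delta_0$. The same holds for $W$. Now sum over the at most $4^{tn}$ choices of $u,v_1,\ldots,v_t$ and over $m$.
\end{proof}

\subsection{Existence of detours}
Call $(x,I)$ \emph{exceptional} if $\delta_1n\le|I|\le\delta_0n$ and the pair is $(\gamma,r)$-good, but $x^I$ is not accessible from $x$ in at most $n$ steps. The following is the main result of this section.

\begin{proposition}\label{prop:detour}
For all $\gamma\in(0,1)$ and $r,\kappa>0$ there is $\delta_0>0$ such that, for every $\delta_1>0$, the following holds w.h.p. For every node $x_0$ and all disjoint sets $B,I$ with $|B|\ge\kappa n$, the pair $(x,I)$ is exceptional for at most a fraction $1/n$ of the nodes $x\in\Q(x_0,B)$.
\end{proposition}

\begin{proof}
By averaging over smaller subcubes, we may assume that $\kappa\le\rho/4$ and $|B|=\lfloor\kappa n\rfloor$. There are at most $5^n$ choices of $B$, $I$ and $\Q(x_0,B)$. Fix one with $\delta_1n\le|I|\le\delta_0n$, and let $V=[n]\setminus(B\cup I)$. Write
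\[
f(v)=f^\circ(v)+\sum_{j\in V}v_jh_j(v),\qquad h_j(v)=\sum_{T\subseteq B,\ |T|=P-1}c_{T\cup\{j\}}J_{T\cup\{j\}}v_T,
\]
and condition on $f^\circ$. The $h_j$ are i.i.d.\ Gaussian fields, independent of $f^\circ$, which depend only on the coordinates in $B$. Their variance $\sigma^2$ is bounded above and below by positive constants.

For a vector $h\in\R^V$, let $f^h(v)=f^\circ(v)+\sum_{j\in V}v_jh_j$, and denote its gains by $g^h_j$. Given $x\in\Q(x_0,B)$, the functions $f$ and $f^{h(x)}$ coincide on the nodes that agree with $x$ on $B$. Let
\[
\Omega=\{v\in\Q(x,V):d(v,x)<k\}.
\]
In the landscape $f^h$, whether $j\in V$ is useful at $v\in\Omega$ does not depend on $h$. Nor does it depend on $h$ whether a pair $(j,a)$ with $j\in V$ clashes, for a scattered sequence in $\Omega$.

Let $\beta=c_2wn$, where $c_2>0$ will be chosen independently of $\delta$. Call $v\in\Omega$ \emph{blocked} if fewer than $\beta$ loci $j\in V$ are useful at $v$ and satisfy $0<g_j^h(v)<w$. Let $\mathcal B_x$ be the set of $h\in\R^V$ for which both of the following hold in $f^h$.
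\begin{itemize}
\item[(B1)] Every $v\in\Omega$ has at least $\rho n/2$ useful loci in $V$ and satisfies $\|g^h_V(v)\|\le2C_0\sqrt n$. Every sequence of $t$ nodes of $\Omega$ scattered about a node of $\Omega$ has at most $\rho tn/8$ clashing pairs with $j\in V$.
\item[(B2)] Some blocked node is within distance $2\ell$ of $x$, or some $t$ blocked nodes are scattered about a node of $\Omega$.
\end{itemize}
The set $\mathcal B_x$ is determined by $x$ and $f^\circ$.

\medskip
\emph{Step 1. There is $c_3>0$, depending on $\delta_1$, such that a normal vector $h$ with any mean $h^\circ$ and covariance $s^2\mathrm{Id}$, where $\sigma^2/2\le s^2\le\sigma^2$, lies in $\mathcal B_x$ with probability at most $e^{-c_3n}$.}

We may assume the parts of (B1) that do not involve $h$. We have $\|h-h^\circ\|\le C\sqrt n$ except with probability $e^{-n}$, so we may also assume $\|g^{h^\circ}_V(v)\|\le C\sqrt n$ for all $v\in\Omega$. Then, for a suitable constant $C'$, each $v\in\Omega$ has at most $\rho n/8$ loci $j\in V$ with $|g_j^{h^\circ}(v)|>C'$.

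Fix a sequence $v_1,\ldots,v_t$ as in (B1). There are at least $\rho tn/4$ pairs $(j,a)$ with $j\in V$ such that $j$ is useful at $v_a$, the pair does not clash, and $|g_j^{h^\circ}(v_a)|\le C'$. For each of them, the event $0<g_j^h(v_a)<w$ depends only on $h_j$ and has probability at least $cw$. Two such events with the same $j$ are disjoint, because the pairs do not clash. The number of events that occur is therefore a sum of independent indicators, one for each $j$. Its mean is at least $2t\beta$ for a suitable $c_2$. By Chernoff's bound, the probability that all $t$ nodes are blocked is at most $e^{-t\beta/4}$. In the same way, a single node is blocked with probability at most $e^{-\beta/4}$.

Counting the choices of nodes in (B2) by means of \eqref{eq:par}, we find that (B2) has probability at most
\[
\exp\bigl(n\bigl[C\delta^{3/4}\ln(1/\delta)-c\delta^{1/2}\bigr]\bigr)+\exp\bigl(n\bigl[C\delta^{1/2}\ln(1/\delta)-c\delta^{7/16}\bigr]\bigr).
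\]
For small $\delta_0$ this is exponentially small, uniformly in $\delta\in[\delta_1,\delta_0]$. We also take $\delta_0$ so small that $4\ell t<\beta$ and $2k+m\le n$.

\medskip
\emph{Step 2. Except with probability $o(5^{-n})$, we have $h(x)\in\mathcal B_x$ for at most a fraction $1/n$ of the nodes $x\in\Q(x_0,B)$.}

Let $M=\lceil3/c_3\rceil$. Call an $M$-tuple of nodes of $\Q(x_0,B)$ \emph{spread} if any two of its members $x,x'$ satisfy $|\sum_{i\in B}x_ix_i'|\le n^{2/3}$. By Hoeffding's inequality, all but a fraction $o(n^{-M})$ of the tuples are spread. Moreover,
\[
\E\,h_j(x)h_j(x')=\frac{a_P^2}{(P-1)!}\Bigl(\frac1n\sum_{i\in B}x_ix_i'\Bigr)^{P-1}+O(1/n),
\]
which is $o(1)$ for two members of a spread tuple. Reveal the vectors $h(x)$ along such a tuple. Each has a conditional law of the kind considered in Step 1. So the probability that $h(x)\in\mathcal B_x$ for all $M$ members is at most $e^{-3n}$.

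If $h(x)\in\mathcal B_x$ for more than a fraction $1/n$ of the nodes, then at least a fraction $n^{-M}/2$ of all tuples are spread and have this property. By Markov's inequality, this has probability at most $2n^Me^{-3n}=o(5^{-n})$.

\medskip
\emph{Step 3. Assume the conclusions of Proposition \ref{prop:reg} and Lemma \ref{lem:clash}. If $(x,I)$ is good and $h(x)\notin\mathcal B_x$, then $(x,I)$ is not exceptional.}

By Lemmas \ref{lem:useful} and \ref{lem:clash}, $h(x)$ satisfies (B1), so (B2) fails. We construct a path $x=v_0\to\cdots\to v_k$, each step of which flips a useful locus of $V$ with gain in $(0,w)$. Such a path never flips a locus twice.

Suppose we have reached $u\in\Omega$ and no blocked node is within distance $2\ell$ of $u$. This holds at $u=x$. Take a maximal sequence of blocked nodes scattered about $u$, and let $F$ be the set of loci at which some member differs from $u$. The sequence has fewer than $t$ members, so $|F|\le4\ell t<\beta$. By maximality, a blocked node $v$ within distance $4\ell$ of $u$ differs from $u$ in fewer than $\ell$ loci outside $F$. It therefore differs from $u$ in more than $\ell$ loci of $F$.

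Consequently, no node within distance $2\ell$ of $u$ is blocked, and at each such node of $\Omega$ we can take a step that avoids $F$. We take $2\ell$ such steps, stopping earlier if the path reaches length $k$. Let $u'$ be the node reached after $2\ell$ steps. A blocked node $v$ with $d(u,v)\le4\ell$ has $d(u',v)>\ell+(2\ell-\ell)=2\ell$. Any other blocked node has $d(u',v)>2\ell$ by the triangle inequality. So we can continue from $u'$.

It remains to check that \eqref{eq:detour} is accessible. Its first part is so by construction. If $v_{i+1}=v_i^j$, then by \eqref{eq:xi},
\[
f(v_{i+1}^I)-f(v_i^I)=g_j(v_i)+\langle\one,\xi_j(v_i)\rangle<0,
\]
so the last part is accessible. For the middle part, $\Psi(v_k)\le33m$ implies that any two coordinates of $G(v_k)$ differ by less than $\gamma/2$. Their sum is at least $\gamma m-2wk\ge\gamma m/2$, so all of them are positive. The path has $2k+m\le n$ steps.

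Steps 2 and 3, with a union bound over the $5^n$ choices, prove the proposition.
\end{proof}

\section{Results for distant nodes}\label{sec:far}

\subsection{Hubs}
Corollary \ref{cor:rich} provides a rich pair as long as we have several disjoint sets to choose from. This will bring us close to a target, but not onto it. We therefore let an ascending path from $x$ and a descending path from $y$ meet near a node around which all pairs are rich.

\begin{definition}
Given $\Lambda,\eta,r,\kappa$, let $R=\{1,\ldots,\lfloor\kappa n\rfloor\}$. A node $z$ is a \emph{hub} if
\begin{itemize}
\item[(H1)] $(v,I)$ is $\eta$-rich whenever $d(v,z)\le rn$ and $2\le|I|\le rn$;
\item[(H2)] at least $9/10$ of the nodes $z'\in\Q(z,R)$ satisfy $\sum_jg_j(z')^4\le\Lambda n$.
\end{itemize}
\end{definition}

Note that $f$ and $-f$ have the same hubs.

\begin{proposition}\label{prop:hub}
For every $\eps>0$ there is $\Lambda=\Lambda(\eps)$, and for every $\eta\in(0,1)$ there is $r=r(\eps,\eta)\in(0,1)$, such that for each $\kappa\in(0,1)$ the following holds w.h.p. For every $u\in[-1,1]^n$ there is a hub $z$ with
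\begin{equation}\label{eq:close}
\sum_p|f_p(z)-f_p(u)|\le\eps n .
\end{equation}
\end{proposition}

\begin{proof}
Fix a finite $\eps/8$-net of $[-C_0,C_0]^P$ in the $\ell^1$ norm. For $b$ in the net, let $\pi_b$ be the probability measure on $\Q_n$ with
\[
\pi_b(x)\propto\exp\Bigl(-\frac4\eps\sum_p|f_p(x)-b_pn|\Bigr).
\]
Given $u$, choose $b$ within $\eps/8$ of $(f_p(u)/n)_p$. By Lemma \ref{lem:round}, some node has $\sum_p|f_p(x)-b_pn|\le\eps n/4$. The nodes for which this sum exceeds $\eps n/2$ thus have $\pi_b$-measure at most $2^ne^{-n}$, and all other nodes satisfy \eqref{eq:close}. It remains to show, for each fixed $b$, that w.h.p.\ the hubs have $\pi_b$-measure $1-o(1)$.

We use a cavity argument. Let $D\subseteq[n]$ be nonempty. Define $f_p^\circ$ and $\pi^\circ$ by deleting all terms for which $S$ meets $D$. Let $W(x)=(4/\eps)\sum_p|f_p(x)-f_p^\circ(x)|$ and $\bar W=\sum_x\pi^\circ(x)W(x)$. Jensen's inequality, applied to the normalizing constant, gives
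\[
\pi_b(x)\le\pi^\circ(x)\,e^{W(x)+\bar W}.
\]
Each $f_p(x)-f_p^\circ(x)$ is independent of $\pi^\circ$ and has variance at most $C|D|$. So, given $\pi^\circ$, both $e^{4W(x)}$ and $e^{4\bar W}$ have expectation at most $e^{C|D|}$, where $C$ depends on $\eps$. Let $\mathcal E_x$, $x\in\Q_n$, be events of probability at most $q$ which depend only on the deleted terms. By H\"older's inequality,
\begin{equation}\label{eq:cavity}
\E\,\pi_b\{x:\mathcal E_x\text{ occurs}\}\le q^{1/2}e^{C|D|}.
\end{equation}

For (H1), take $D=I$ and let $\mathcal E_x$ be the event that $(x^F,I)$ is poor, for a fixed set $F$. Sum over all $F$ and $I$ of size at most $rn$, with $|I|\ge2$. By Proposition \ref{prop:poor} with $N=1$, the total is at most $\exp(n[Cr\ln(e/r)-c_1/2])$. This is $o(1)$ for small $r$.

For (H2), fix $F\subseteq R$. For $|D|=s$, let $\mathcal E_x$ be the event $\|g_D(x^F)\|^2>\Lambda's\ln(en/s)$. The matrix \eqref{eq:cov} has bounded norm, so we may take $q=e^s(en/s)^{-c\Lambda's}$. There are at most $(en/s)^s$ sets of size $s$. Hence, for a large $\Lambda'=\Lambda'(\eps)$, the sum of \eqref{eq:cavity} over all $D$ is $o(1)$, uniformly in $F$. If none of these events occurs, the $s$th largest of the numbers $g_j(x^F)^2$ is at most $\Lambda'\ln(en/s)$, and so $\sum_jg_j(x^F)^4\le5\Lambda'^2n$. Set $\Lambda=5\Lambda'^2$ and average over $F$. Markov's inequality and Proposition \ref{prop:reg}(iii) complete the proof.
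\end{proof}

\subsection{From curves to accessible paths}

\begin{definition}
Let $K\ge1$. A \emph{$K$-curve} is a map $u:[0,1]\to[-1,1]^n$ whose endpoints are nodes and which satisfies $\|u(t)-u(t')\|\le K\sqrt n\,|t-t'|$. It is a \emph{$K$-ascent} of $f$ if, for all $t\le t'$,
\[
f(u(t'))-f(u(t))\ge(t'-t)n/K-Kn^{9/10}.
\]
\end{definition}

\begin{proposition}\label{prop:follow}
For all $K\ge1$ and $\Lambda,\alpha>0$ there is $\eta\in(0,1)$ such that, for every $r\in(0,1)$, there are $\kappa\in(0,1)$ and $C$ for which the following holds w.h.p. Suppose that $x$ has at least $\alpha n$ gains that are at least $\alpha$, that $z$ is a hub, and that there is a $K$-ascent from $x$ to $z$. Then at least $4/5$ of the nodes of $\Q(z,R)$ are accessible from $x$ in at most $Cn$ steps.
\end{proposition}

\begin{proof}
We begin with a criterion for \eqref{eq:good}. Suppose that, for some $\lambda\in(0,1)$ and $M>0$,
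\begin{equation}\label{eq:crit}
f(v^I)-f(v)\ge\lambda M,\qquad|I|+\|g_I(v)\|^2\le M/\lambda .
\end{equation}
By Proposition \ref{prop:reg}(ii), $\lambda M\le\sqrt{|I|}\,\|G(v)\|\le(1+C_0)\sqrt{|I|M/\lambda}$. Hence $|I|\ge\lambda^3M/(1+C_0)^2$, and $(v,I)$ satisfies \eqref{eq:good} with $\gamma=\lambda^2/(1+C_0)$.

\medskip
\emph{Choice of constants.} We shall cut the ascent into $T$ pieces and the loci into $L$ blocks. On the last piece we will obtain \eqref{eq:crit} with $M=n/(TL)$ and with $\lambda$ depending only on $K,\Lambda$. On the other pieces we will obtain it with $M=n/L$ and with $\lambda$ depending only on $K,T$. Call the corresponding values of $\gamma$ respectively $\gamma_*$ and $\gamma_T$. The constants are chosen in the following order.
\begin{itemize}
\item[(i)] Set $\eta=\eta(\gamma_*)$.
\item[(ii)] Given $r$, take $T$ large in terms of $K,\Lambda,r$. Take $N,r_2$ from Corollary \ref{cor:rich} for $\eta(\gamma_T)$.
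\item[(iii)] Take $\kappa=\min(T^{-6},\alpha/2,\alpha')$, with $\alpha'$ from Proposition \ref{prop:face} for $\alpha/2$.
\item[(iv)] Take $\delta_0$ small enough for Proposition \ref{prop:detour} with both $(\gamma_T,r_2,\kappa/2)$ and $(\gamma_*,r/2,\kappa/2)$.
\item[(v)] Take $L\ge2NT^4$ with $2/L\le\min(\delta_0,r_2,r)$. Take $\delta_1$ so small that both instances of \eqref{eq:crit} imply $|I|\ge\delta_1n$.
\end{itemize}
Fix a landscape for which the conclusions of these results and of Proposition \ref{prop:reg} hold. Probabilities below refer only to auxiliary randomness, and all estimates are uniform in $x$, $z$ and the ascent $u$.

Let $u_l=u(l/T)$. Let $\mathcal N_l$ be the convex set of points of $[-1,1]^n$ within distance $T^{-2}\sqrt n$ of the segment $[u_l,u_{l+1}]$. If $u'\in\mathcal N_l$ and $\|b-(u_{l+1}-u_l)\|\le T^{-2}\sqrt n$, then Proposition \ref{prop:reg}(i) gives
\begin{equation}\label{eq:slope}
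\langle\nabla f(u'),b\rangle\ge f(u_{l+1})-f(u_l)-\frac{CK^2n}{T^2}\ge\frac{n}{2KT}.
\end{equation}

\medskip
\emph{Random nodes.} By Proposition \ref{prop:face} there is a set $R'$, disjoint from $R$ and of the same size, such that all nodes of $\Q(x,R')$ are accessible from $x$ by direct paths. Let $Y$ be a uniformly random node. Let $X_0$ equal $Y$ on $R'$ and $x$ elsewhere, and let $Z$ equal $Y$ on $R$ and $z$ elsewhere. For $1\le l\le T-1$, let $X_l$ equal $Y$ on $R\cup R'$, and let its other coordinates be independent signs with the means prescribed by $u_l$. Then $\|\E X_l-u_l\|$, for $0\le l\le T-1$, and $\|\E Z-z\|$ are at most $2T^{-3}\sqrt n$.

Give each locus $i$ two labels $\chi_i,\chi_i'$, uniform on $[L]$ and independent of everything else. The loci with $\chi_i=k$ form \emph{block $k$}. For $a\in\{0,\ldots,T-1\}^L$ and $S\subseteq[L]$, define the node $X[a,S]$ by
\[
X[a,S]_i=\begin{cases}Z_i&\text{if }\chi_i'\in S,\\ (X_{a(\chi_i)})_i&\text{otherwise,}\end{cases}
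\]
and write $X[a]=X[a,\emptyset]$. Each of these boundedly many nodes has independent coordinates, and
\[
\E X[a]=\frac1L\sum_k\E X_{a(k)},\qquad \E X[a,S]=\Bigl(1-\frac{|S|}L\Bigr)\E X[a]+\frac{|S|}L\,\E Z .
\]
We use two kinds of move. The first, made only when $S=\emptyset$, increases one $a(k)$ by $1$. The second adds one element to $S$, and is made only when $a$ is \emph{final}, meaning that $a(k)=T-1$ for all but at most $T^{-3}L$ indices $k$. Each move goes from a node $v$ to a node $v^I$. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(E1)] $|f(X[a,S])-f(\E X[a,S])|\le n^{9/10}$ for all $a,S$.
\item[(E2)] Each block has at most $2n/L$ loci, of which at least $3\kappa n/(4L)$ are in $R$.
\item[(E3)] For no possible move is $(v,I)$ exceptional, for either set of parameters in (iv).
\end{itemize}
Indeed, (E1) follows from Lemma \ref{lem:round} and (E2) from the law of large numbers. For (E3), let $B=R'$ for a move of the first kind, and $B=\{i\in R:a(\chi_i)=T-1\}$ for a move of the second kind. Under (E2), $|B|\ge\kappa n/2$. Condition on everything except the coordinates of $Y$ in $B$. Then $I$ is determined and disjoint from $B$, and $v$ is uniform on a set of the form $\Q(x_0,B)$. By Proposition \ref{prop:detour}, the move is exceptional with conditional probability $O(1/n)$.

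\medskip
\emph{Moves of the first kind.} We start from $X[0]=X_0$, which is accessible from $x$, and proceed in stages $l=0,\ldots,T-2$. In stage $l$, as long as more than $T^{-4}L$ indices have $a(k)=l$, we increase one of them to $l+1$. The remaining ones are then abandoned. At most $T^{-3}L$ indices are ever abandoned, so $\E X[a]\in\mathcal N_l$ throughout stage $l$, and the last $a$ is final.

We must show that one of the available moves can be realized by an accessible path. Let $v=X[a]$. By \eqref{eq:slope} and (E1), each available move increases $f$ by at least $n/(4KTL)$. The corresponding sets $I$ are disjoint and have size at most $2n/L$. As $\|g(v)\|^2\le4C_0^2n$, at most $T^{-4}L/2$ of them have $\|g_I(v)\|^2>8C_0^2T^4n/L$. So at least $N$ of them satisfy \eqref{eq:crit} with $M=n/L$ and $\lambda=\lambda(K,T)$. By Corollary \ref{cor:rich}, one of these gives a $(\gamma_T,r_2)$-good pair. By (E3), $v^I$ is then accessible from $v$ in at most $n$ steps.

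\medskip
\emph{Moves of the second kind.} Fix a final $a$. Adding $k$ to $S$ flips the set
\[
D_k=\{i:\chi_i'=k,\ X[a]_i\ne Z_i\}.
\]
By (H2), with probability at least $9/10$ the node $Y$ is such that $\sum_ig_i(Z)^4\le\Lambda n$. Given such a $Y$, the loci belong to $D_k$ independently, with probabilities $q_i/L$, where
\[
q_i\le 1_{\{i\in R'\}}+T^{-3}+\tfrac12|(u_{T-1})_i-z_i|,\qquad\text{so that}\qquad\|q\|\le 2K\sqrt n/T .
\]
The weights $1+g_i(Z)^2$ have sum of squares at most $2(1+\Lambda)n$. By the Cauchy--Schwarz and Chebyshev inequalities, with conditional probability $1-o(1)$ we have, for all final $a$ and all $k$,
\begin{equation}\label{eq:dock}
|D_k|+\|g_{D_k}(Z)\|^2\le\frac{C_1n}{TL},\qquad C_1=C_1(K,\Lambda).
\end{equation}

Assume \eqref{eq:dock}, and let $v=X[a,S]$ with $S\ne[L]$. The means $\E X[a,S]$ lie in $\mathcal N_{T-1}$. So, by \eqref{eq:slope} and (E1), each available move increases $f$ by at least $n/(4KTL)$. Since $|g_i|=2|\partial_if|$, Proposition \ref{prop:reg}(i) gives
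\[
\sum_{k\notin S}\|g_{D_k}(v)\|^2\le2\sum_{k\notin S}\|g_{D_k}(Z)\|^2+32C_0^2\,d(v,Z)\le32C_0^2\,(L-|S|)\frac{C_1n}{TL}.
\]
Hence some $k\notin S$ satisfies \eqref{eq:crit} with $M=n/(TL)$ and $\lambda=\lambda(K,\Lambda)$. For large $T$ we also have $d(v,z)\le C_1n/T+\kappa n\le rn/2$ and $|D_k|\le n/L$. By (H1), $(v,D_k)$ is $(\gamma_*,r/2)$-good, and by (E3) the move can be realized in at most $n$ steps. After $L$ such moves we arrive at $Z$.

Thus, with probability at least $9/10-o(1)$, the node $Z$ is accessible from $x$ in at most $(TL+1)n$ steps. Since $Z$ is uniform on $\Q(z,R)$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:meet}
For all $K\ge1$ and $\alpha,\eps>0$ there is $C$ such that the following holds w.h.p. Suppose that $x$ has at least $\alpha n$ gains that are at least $\alpha$, and that $y$ has at least $\alpha n$ gains that are at most $-\alpha$. Suppose also that, for some $u\in[-1,1]^n$, every node $z$ satisfying \eqref{eq:close} is the endpoint of a $K$-ascent of $f$ from $x$ and of a $K$-ascent of $-f$ from $y$. Then $y$ is accessible from $x$ in at most $Cn$ steps.
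\end{corollary}

\begin{proof}
Choose $\Lambda$ by Proposition \ref{prop:hub}, $\eta$ by Proposition \ref{prop:follow}, $r$ by Proposition \ref{prop:hub} and $\kappa$ by Proposition \ref{prop:follow}, in this order. Let $z$ be a hub satisfying \eqref{eq:close}. Apply Proposition \ref{prop:follow} to $f$ and to $-f$. At least $3/5$ of the nodes $z'\in\Q(z,R)$ are such that $z'$ is accessible from $x$ and $y$ is accessible from $z'$, each in $O(n)$ steps.
\end{proof}

\subsection{Constructing ascents}
In the range covered by Proposition \ref{prop:uphill}, fitness can be adjusted along a curve.

\begin{proposition}\label{prop:lift}
For every $\nu>0$ there is $c(\nu)>0$, and for every $K$ there is $K'=K'(\nu,K)$, such that the following holds w.h.p. Let $u$ be a $K$-curve, and let $h:[0,1]\to[-c(\nu),c(\nu)]$ be $K$-Lipschitz with $h(0)=h(1)=0$. Suppose that $|\Delta(u(t))|\le(\Delta_*-\nu)n$ whenever $h(t)\neq0$. Then there is a $K'$-curve $u'$ with the same endpoints such that, for all $t$,
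\[
|f(u'(t))-f(u(t))-h(t)n|\le K'n^{9/10}.
\]
\end{proposition}

\begin{proof}
Take $\alpha$ from Proposition \ref{prop:uphill} for $\nu/2$, and assume its conclusion for $f$ and $-f$, as well as that of Proposition \ref{prop:reg}. Let $N$ be a large integer depending only on $\nu$.

We first move the curve close to the nodes. Divide $[-1,1]$ into $N$ equal intervals. Let $\sigma_k$ be the continuous function which is linear on the $k$th interval, equals $-1$ at and to the left of its left endpoint, and equals $1$ at and to the right of its right endpoint. The average of $\sigma_1,\ldots,\sigma_N$ is the identity. Choose $k_1,\ldots,k_n$ independently and uniformly from $[N]$, and let $v_i(t)=\sigma_{k_i}(u_i(t))$. Then $v$ is an $NK$-curve with the same endpoints as $u$, and $\E v(t)=u(t)$. Each coordinate of $v(t)$ lies in $(-1,1)$ with probability at most $1/N$. Apply Lemma \ref{lem:round} and Chebyshev's inequality at $\lceil n^{1/10}\rceil$ equally spaced times, and use the Lipschitz bounds in between. We find an outcome such that, for all $t$ and $p$,
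\[
f_p(v(t))=f_p(u(t))+O(n^{9/10}),
\]
and $v(t)$ is within distance $2\sqrt{n/N}$ of a node.

Let $\Pi(v,s)$ be obtained from $v+s\nabla f(v)$ by truncating each coordinate to $[-1,1]$. Fix $t$ with $h(t)\ne0$, let $v=v(t)$, and let $x$ be a nearest node. For large $N$ we have $|\Delta(x)|\le(\Delta_*-\nu/2)n$, so at least $\alpha n$ loci satisfy $\alpha\le g_j(x)\le1/\alpha$. Since $\|\nabla f(v)-\nabla f(x)\|\le2C_0\sqrt{n/N}$, at least half of them satisfy
\[
|v_j-x_j|\le1/2,\qquad\alpha/4\le-x_j\partial_jf(v)\le1/\alpha .
\]
These coordinates are not truncated for $0<s\le\alpha$. For $-\alpha\le s<0$ we use loci with negative gain in the same way. Let $s_0=\alpha^3/(64C_0^3)$. For almost every $s\in[-s_0,s_0]$,
\begin{equation}\label{eq:mono}
\frac{d}{ds}f(\Pi(v,s))=\sum_{j\text{ not truncated}}\partial_jf(v)\,\partial_jf(\Pi(v,s))\ge\frac{\alpha^3n}{32}-C_0^3|s|n\ge\frac{\alpha^3n}{64}.
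\end{equation}

Set $c(\nu)=\alpha^3s_0/64$. When $h(t)\ne0$ there is a unique $s(t)\in[-s_0,s_0]$ with
\[
f(\Pi(v(t),s(t)))=f(v(t))+h(t)n .
\]
When $h(t)=0$ the same equation holds with $s(t)=0$. For $|s|,|s'|\le s_0$,
\[
\|\Pi(v,s)-\Pi(v',s')\|\le(1+C_0)\|v-v'\|+C_0\sqrt n\,|s-s'| .
\]
It follows that $|f(\Pi(v(t),s(t)))-f(\Pi(v(t),s(t')))|\le Cn|t-t'|$, with $C$ depending on $\nu$ and $K$. If $h(t)\ne0$, then \eqref{eq:mono} gives $|s(t)-s(t')|\le C|t-t'|$. By symmetry this holds for all $t,t'$. So $u'(t)=\Pi(v(t),s(t))$ is the required curve.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pure}}\label{sec:pure}
We may assume $\eps<\tau_p$. We verify the hypotheses of Corollary \ref{cor:meet}, with $\eps/4$ in place of $\eps$. Those on the gains at $x$ and $y$ hold by Proposition \ref{prop:uphill}. Let $\tau$ be the point of
\begin{equation}\label{eq:level}
\bigl[\,f(x)/n+\eps/2,\ f(y)/n-\eps/2\,\bigr]
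\end{equation}
closest to zero, so that $|\tau|\le\tau_p-\eps/2$. Some point on the segment from $x$ to $y$ has fitness $\tau n$, and we use this point in Corollary \ref{cor:meet}. The nodes $z$ to be considered then satisfy
\[
|f(z)|\le(\tau_p-\eps/4)n,\qquad f(x)+\eps n/4\le f(z)\le f(y)-\eps n/4 .
\]
By symmetry, it suffices to find a $K$-ascent of $f$ from $x$ to $z$, with $K$ depending only on $\eps$ and $p$.

Consider the $2$-curve
\begin{equation}\label{eq:broken}
u(t)=(1-2t)x\quad(t\le1/2),\qquad u(t)=(2t-1)z\quad(t\ge1/2),
\end{equation}
and let $F(t)=f(u(t))/n$. Put $\tau'=\tau_p-\eps/8$, and let $t_0<1/2$ be the first time at which $F\ge-\tau'$. Since $f$ is homogeneous, $F'\ge\tau'$ on $[0,t_0)$ and $|F|\le\tau'$ on $[t_0,1]$. Moreover,
\[
F(t_0)=\max(f(x)/n,-\tau')\le F(1)-\eps/8 .
\]
Let $F^*$ agree with $F$ on $[0,t_0]\cup\{1\}$ and be affine on $[t_0,1]$. Its slope is everywhere at least $\eps/8$, and both $F$ and $F^*$ are $2C_0$-Lipschitz.

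Apply Proposition \ref{prop:lift} $N$ times in succession, with $\nu=\eps/8$ and $h=(F^*-F)/N$, where $N=\lceil2\tau_p/c(\nu)\rceil$. This is allowed because $h$ vanishes on $[0,t_0]$, while on $[t_0,1]$ each intermediate curve has
\[
|\Delta|=p|f|\le(p\tau'+o(1))n\le(\Delta_*-\nu)n .
\]
Fitness along the last curve is $F^*(t)n+O(n^{9/10})$, so it is the required ascent. \qed

\subsection{Proof of Theorem \ref{thm:mixed} and Corollary \ref{cor:ground}}

\begin{lemma}\label{lem:max}
W.h.p., $f_p(y)\ge f(y)-\max f-n^{9/10}$ for all nodes $y$ and all $p$, and $\max f\ge\Delta_*n/(3P)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E\max(f-f_p)\le\E\max f$. By Gaussian concentration both maxima have variance $O(n)$, so w.h.p.\ $\max(f-f_p)\le\max f+n^{9/10}$. This is the first claim. A global maximum $y$ is a peak, so $\Delta(y)\ge\Delta_*n/2$ by Proposition \ref{prop:uphill}. The first claim gives $\Delta(y)\le Pf(y)+P^2n^{9/10}$, and the second follows.
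\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $\nu=\Delta_*/2$, and set
\[
\tau'=\frac{\min(\nu,c(\nu))}{5P^2},\qquad\tau_0=\frac{\tau'}{2P^2}.
\]
We may assume $\eps\le\tau_0$. Again we use Corollary \ref{cor:meet} with $\eps/4$. Since $\Delta(x)\le\nu n$ and $\Delta(y)\ge-\nu n$, the hypotheses on the gains hold by Proposition \ref{prop:uphill}.

Let $\tau$ be the point of \eqref{eq:level} closest to zero. Then $|\tau|\le P\tau_0+\eps/2\le\tau'/2$. If $\tau\ge0$, Lemma \ref{lem:max} shows that some point on the segment from the origin to a global maximum has fitness $\tau n$. At this point every $f_p$ is at least $-n^{9/10}$, and hence $|f_p|\le(\tau'/2+o(1))n$. If $\tau<0$, we use a global minimum instead. With this choice of point, the nodes $z$ to be considered satisfy $|f_p(z)|\le\tau'n$ for all $p$, and $|f(z)-\tau n|\le\eps n/4$. By symmetry, it suffices to find an ascent from $x$ to $z$.

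Let $u$ be the curve \eqref{eq:broken}, and define $F$, $t_0$ and $F^*$ as in Section \ref{sec:pure}, using the present $\tau'$. Write $F_p(t)=f_p(u(t))/n$. On $[0,1/2]$ we have $F_p\le\tau_0$. So for $t<t_0$,
\[
\frac{1-2t}{2}F'(t)=-\sum_ppF_p(t)=-F(t)-\sum_p(p-1)F_p(t)\ge\tau'-P^2\tau_0=\frac{\tau'}2 .
\]
Also $F(t_0)=\max(f(x)/n,-\tau')\le F(1)-\eps/4$. Thus the slope of $F^*$ is everywhere at least $\eps/4$.

At time $t_0$ we have $F_p\ge-\tau'-P\tau_0$ for each $p$. By homogeneity of the $f_p$, it follows that $|F_p|\le2\tau'$ on all of $[t_0,1]$. On this interval, therefore, $|\Delta(u(t))|\le(\Delta_*-\nu)n$ and $|F^*-F|\le4P\tau'\le c(\nu)$. One application of Proposition \ref{prop:lift}, with $h=F^*-F$, gives the required ascent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ground}]
Choose $\eps\in(0,\tau_0/2)$ with $(P+2)\eps\le\Delta_*/(3P)$. By Lemma \ref{lem:max}, w.h.p.\ every node $y$ with $f(y)\ge\max f-\eps n$ has $\min_pf_p(y)\ge-\tau_0n$ and $f(y)\ge(P+1)\eps n$. By Theorem \ref{thm:mixed}, each such $y$ is accessible in $O(n)$ steps from every node $x$ with $\max_pf_p(x)\le\eps n$. These nodes include the global minima, by Lemma \ref{lem:max} applied to $-f$. Each $f_p(x)$ has variance $O(n)$, so by Markov's inequality they also include, w.h.p., all but an exponentially small fraction of $\Q_n$.
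\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLO} Addario-Berry, L., Devroye, L., Lugosi, G. and Oliveira, R. I. (2019). Local optima of the Sherrington--Kirkpatrick Hamiltonian. \emph{J. Math. Phys.} \textbf{60}.

\bibitem{BS} Bansal, N. and Spencer, J. H. (2020). On-line balancing of random inputs. \emph{Random Structures Algorithms} \textbf{57} 879--891.

\bibitem{BBS1} Berestycki, J., Brunet, \'E. and Shi, Z. (2016). The number of accessible paths in the hypercube. \emph{Bernoulli} \textbf{22}.

\bibitem{BBS2} Berestycki, J., Brunet, \'E. and Shi, Z. (2017). Accessibility percolation with backsteps. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{14}.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford Univ. Press.

\bibitem{BM} Bray, A. J. and Moore, M. A. (1980). Metastable states in spin glasses. \emph{J. Phys. C} \textbf{13} L469.

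\bibitem{CT} Chen, W.-K. and Tang, S. (2025). On the fitness landscape in the $NK$ model. arXiv:2508.12464.

\bibitem{DGZ} Dandi, Y., Gamarnik, D. and Zdeborov\'a, L. (2023). Maximally-stable local optima in random graphs and spin glasses: Phase transitions and universality. arXiv:2305.03591.

\bibitem{FKVK} Franke, J., Kl\"ozer, A., de Visser, J. A. G. M. and Krug, J. (2011). Evolutionary accessibility of mutational pathways. \emph{PLoS Comput. Biol.} \textbf{7} e1002134.

\bibitem{HM} Hegarty, P. and Martinsson, A. (2014). On the existence of accessible paths in various models of fitness landscapes. \emph{Ann. Appl. Probab.} \textbf{24} 1375--1395.

\bibitem{HSFK} Hwang, S., Schmiegelt, B., Ferretti, L. and Krug, J. (2018). Universality classes of interaction structures for NK fitness landscapes. \emph{J. Stat. Phys.} \textbf{172}.

\bibitem{KO} Krug, J. and Oros, D. (2023). Evolutionary accessibility of random and structured fitness landscapes. arXiv:2311.17432.

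\bibitem{Li} Li, L. (2018). Phase transition for accessibility percolation on hypercubes. \emph{J. Theoret. Probab.} \textbf{31}.

\bibitem{Ma} Martinsson, A. (2015). Accessibility percolation and first-passage site percolation on the unoriented binary hypercube. arXiv:1501.02206.

\bibitem{MW} McKenna, B. and Wu, Q. (2026). A simple approach to the complexity of mean field Ising spin glasses. arXiv:2611.08374.

\bibitem{MPV} M\'ezard, M., Parisi, G. and Virasoro, M. A. (1987). \emph{Spin Glass Theory and Beyond}. World Scientific.

\bibitem{Pa} Papkou, A., Garcia-Pastor, L., Escudero, J. A. and Wagner, A. (2023). A rugged yet easily navigable fitness landscape. \emph{Science} \textbf{382}.

\bibitem{SK} Schmiegelt, B. and Krug, J. (2023). Accessibility percolation on Cartesian power graphs. \emph{J. Math. Biol.} \textbf{86}.

\bibitem{SBKD} Srivastava, M., Bank, C., Krug, J. and Das, S. G. (2026). Evolution as fitness landscape navigation: Concepts, measures, and emerging questions. arXiv:2604.17036.

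\bibitem{SH} Stadler, P. F. and Happel, R. (1999). Random field models for fitness landscapes. \emph{J. Math. Biol.} \textbf{38}.

\bibitem{Wu} Wu, N. C., Dai, L., Olson, C. A., Lloyd-Smith, J. O. and Sun, R. (2016). Adaptation in protein fitness landscapes is facilitated by indirect paths. \emph{eLife} \textbf{5} e16965.

\end{thebibliography}
\end{document}
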